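\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Itgr}{\mathbb{Z}}
\newcommand{\Circ}{\mathbb{T}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dom}{\mathrm{dom}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[Connes' trace theorem without regularity assumptions]{The $C^*$-algebraic principal symbol and Connes' trace theorem without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

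\begin{document}

\begin{abstract}
McDonald, Sukochev and Zanin proved Connes' trace theorem on the Moyal plane for operators $Tz(1-\Delta)^{-d/2}$, where $T$ lies in a $C^*$-algebra of operators of order zero and $z\in W^{d,1}$. We show that the theorem holds as soon as $z(1-\Delta)^{-d/2}$ is of weak trace class. The proof is abstract and uses neither compact commutators nor nuclearity. It applies, with bounded measurable coefficients, to all noncommutative Euclidean spaces, noncommutative tori and connected Lie groups. On noncommutative Euclidean spaces we also find the optimal Sobolev condition, $z\in W^{d/2,1}$, and show that the integration formula for a positive $z$ extends to discontinuous traces exactly when $z$ has finite entropy.
\end{abstract}

\maketitle

\section{Introduction}
Connes' trace theorem \cite{Connes} computes the Dixmier trace of a pseudodifferential operator of order $-d$ from its principal symbol. This paper concerns the $C^*$-algebraic form of the theorem, due to Sukochev and Zanin \cite{SZ1} and to McDonald, Sukochev and Zanin \cite{MSZ}.

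The setting of \cite{MSZ} is the following. Two unital $C^*$-algebras $\A_1$ and $\A_2$ act on one Hilbert space and generate a $C^*$-algebra $\Pi(\A_1,\A_2)$. Suppose that $\A_2$ is commutative, that the two actions commute up to compact operators, and that the algebraic tensor product embeds in the Calkin algebra. Then \cite[Theorem 3.3]{MSZ} provides a $*$-homomorphism
\[
\sym:\Pi(\A_1,\A_2)\to\A_1\otimes_{\min}\A_2 .
\]
A trace theorem is then proved, by separate arguments, for noncommutative tori, for $\mathrm{SU}(2)$, and for the Moyal plane $\Rl^d_\theta$ with $\det\theta\neq0$. With our normalisation of the trace $\tau$, the last of these \cite[Theorem 6.15]{MSZ} reads
\begin{equation}\label{ctt}
\varphi\big(Tz(1-\Delta)^{-d/2}\big)=\frac1d\Big(\tau\otimes\int_{\Sb^{d-1}}\Big)\big(\sym(T)(z\otimes1)\big).
\end{equation}
Here $\varphi$ is a continuous normalised trace on the weak trace class $\Lc_{1,\infty}$, the operator $T$ belongs to $\Pi(\Cplx+C_0(\Rl^d_\theta),C(\Sb^{d-1}))$, and $z\in W^{d,1}(\Rl^d_\theta)$.

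The least that can be asked of $z$ is that the left hand side be defined for $T=1$:
\begin{equation}\label{min}
z(1-\Delta)^{-d/2}\in\Lc_{1,\infty}.
\end{equation}
Our main result is that this is enough. More precisely, we prove the following in every dimension $d\geq2$.
\begin{enumerate}
\item Let $X$ be $\Rl^d_\theta$ or $\Circ^d_\theta$, with arbitrary $\theta$, or any connected Lie group. If $z$ is affiliated with $L_\infty(X)$ and satisfies \eqref{min}, then $z$ is integrable, and \eqref{ctt} holds for all $T$ in the $C^*$-algebra generated by $L_\infty(X)$ and the Riesz transforms (Theorem \ref{examples}). The extension to other Lie groups was proposed in \cite[Section 7]{MSZ}.
\item Condition \eqref{min} holds for all $z\in W^{s,1}(\Rl^d_\theta)$ if and only if $s\geq d/2$ (Theorems \ref{cwikel} and \ref{sharp}). For $z\in W^{d/2,1}$, formula \eqref{ctt} holds on the still larger algebra $\Pi(L_\infty(\Rl^d_\theta),L_\infty(\Sb^{d-1}))$ (Theorem \ref{measurable}).
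\item On $\Rl^d_\theta$, let $z\geq0$ satisfy \eqref{min} and let $T=1$. Then \eqref{ctt} holds for all normalised traces, continuous or not, if and only if $\tau(z|\log z|)<\infty$. This can fail for $z\in W^{d,1}$ (Corollary \ref{entropy}).
\end{enumerate}
Statements (1) and (2) cannot be merged: for $\theta=0$, condition \eqref{min} does not imply \eqref{ctt} on the larger algebra (Theorem \ref{counter}). In particular, (1) does not follow by approximating $z$ with smooth elements.

Much of the later work concerns compact spaces. The $C^*$-algebraic symbol has been constructed on compact manifolds in \cite{KSZ}. On a compact space \eqref{min} forces $z\in L_2$, and trace formulae with $L_2$ coefficients are known for manifolds \cite{KLPS} and for noncommutative tori \cite{MP}. Liu and Zhang \cite{LZ} treat symmetrised operators on tori with $L\log L$ coefficients. The substance of (1) therefore lies in the non-compact case. There, Tian \cite{Tian} has obtained spectral asymptotics for the algebra of \cite{MSZ} on the Moyal plane, and McDonald, Xiong and Zhang \cite{MXZ} have proved Weyl laws and a trace theorem for classical operator-valued pseudodifferential operators. Both deal with operators which are compactly supported from the right. The space $W^{d,1}$ enters \cite{MSZ}, and the earlier integration formula \cite{SZ2}, through the Cwikel estimates of Levitina, Sukochev and Zanin \cite{LeSZ}. Those estimates have been extended to degenerate $\theta$ in \cite{PWZ}.

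Our construction replaces the Calkin algebra by the asymptotics of spectral truncations, in the spirit of Szeg\H{o}'s limit theorem (see \cite{Hek} for such truncations in noncommutative geometry). The main step is a formula for eigenvalue sums, Theorem \ref{eigen}. It plays the part of the formula for modulated operators in \cite{KLPS}, but the reference operator need not be compact. Its proof moves a small power of $(1-\Delta)^{-d/2}$ to the other side of $T$, where Cwikel's dyadic decomposition \cite{Cwikel} can be applied. The endpoint $s=d/2$ in (2) rests on Parcet's weak type inequality \cite{Parcet}. The idea of transferring that inequality to operator ideals comes from \cite{CPSZ}.

\section{Preliminaries}

\subsection{Notations and conventions}
Hilbert spaces are separable, inner products are linear in the second variable, and $|\xi\rangle\langle\eta|$ is the operator $\zeta\mapsto\langle\eta,\zeta\rangle\xi$. The singular values of $A$ are $\mu(n,A)$, $n\geq0$. We write $\|A\|_p$ for the norm of the Schatten class $\Lc_p$, and
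\[
\langle A,B\rangle=\Tr(A^*B),\qquad \|A\|_{p,\infty}=\sup_{n\ge0}(n+1)^{1/p}\mu(n,A).
\]
We freely use H\"older's inequality for these quasi-norms, and their lower semicontinuity under strong convergence (the Fatou property). Norms in noncommutative $L_p$-spaces are written $\|x\|_{L_p}$. If $z$ is closed and $J$ is bounded on $H$, the assertion $zJ\in\Lc_{p,\infty}$ includes $JH\subset\dom(z)$. Finally, $\langle t\rangle=(1+|t|^2)^{1/2}$, and $C,c$ are positive constants which may change from line to line.

\begin{lem}\label{araki}
Let $A,J\geq0$ be self-adjoint, with $J$ bounded and $AJ\in\Lc_{1,\infty}$. Then $\|A^sJ^s\|_{1/s,\infty}\leq(3\|AJ\|_{1,\infty})^s$ for $0<s<1$.
\end{lem}
\begin{proof}
For bounded $A$, Araki's inequality \cite{Araki} states that
\[
\prod_{j\leq n}\mu(j,A^sJ^s)\leq\prod_{j\leq n}\mu(j,AJ)^s,
\]
and the claim follows from $n!\geq(n/3)^n$. In general, apply this to $A\chi_{[0,N]}(A)$. The bound is uniform in $N$, so $J^sH\subset\dom(A^s)$, and the Fatou property applies.
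\end{proof}

\subsection{Traces and eigenvalue sums}
A trace on $\Lc_{1,\infty}$ is a unitarily invariant linear functional. It is normalised if it equals $1$ on $\mathrm{diag}\{1/(n+1)\}$. Traces vanish on operators of finite rank, so continuous traces vanish on every $A$ with $\mu(n,A)=o(1/n)$.

List the eigenvalues of $A\in\Lc_{1,\infty}$ with algebraic multiplicity and in order of decreasing modulus, and let $\Lambda_n(A)$ be the sum of the first $n$. By Weyl's inequality the $n$th eigenvalue is $O(1/n)$. Hence $\Lambda_n(A)=\Lambda_{2^k}(A)+O(1)$ for $2^k\leq n<2^{k+1}$. The following is \cite[Lemma 5.7.5 and Theorem 10.1.3]{LSZ}.

\begin{thm}\label{spectral}
Let $A,B\in\Lc_{1,\infty}$ and $a\in\Cplx$. Then $\Lambda_n(A+B)=\Lambda_n(A)+\Lambda_n(B)+O(1)$. Moreover, $\varphi(A)=a$ for all normalised traces $\varphi$ if and only if $\Lambda_n(A)=a\log n+O(1)$.
\end{thm}

In particular, a normalised trace depends only on the nonzero eigenvalues. The next lemma is a form of Pietsch's dyadic description of traces \cite{Pietsch}.

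\begin{lem}\label{dyadic}
Let $A\in\Lc_{1,\infty}$.
\begin{enumerate}
\item If $\mathrm{rank}(A_k)=O(2^k)$ and $\|A-A_k\|_\infty=O(2^{-k})$, then $\Lambda_{2^k}(A)=\Tr(A_k)+O(1)$.
\item If $\Lambda_{2^k}(A)=s_k+O(1)$ and $s_{k+1}-s_k\to a\log2$, then $\varphi(A)=a$ for every continuous normalised trace $\varphi$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Theorem \ref{spectral} we may pass to real and imaginary parts and assume $A=A^*$. Let $A_k'$ consist of the first $2^k$ terms of the spectral expansion of $A$. Then $A_k-A_k'$ has rank $O(2^k)$ and norm $O(2^{-k})$, so its trace is bounded.

(2) Let $B$ be the diagonal operator in which $2^{-k}(s_{k+1}-s_k-a\log2)$ is repeated $2^k$ times, $k\geq0$. Then $\mu(n,B)=o(1/n)$, so $\varphi(B)=0$. By (1), $\Lambda_{2^k}(B)=s_k-ak\log2+O(1)$. Theorem \ref{spectral} now gives $\varphi(A-B)=a$.
\end{proof}

\subsection{Noncommutative Euclidean spaces and tori}\label{nc def}
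For the facts recalled here see \cite{LeSZ,MSX,MSZ}. Let $\theta$ be any real antisymmetric $d\times d$ matrix. Let $\Gamma$ be $\Rl^d$ with Lebesgue measure or $\Itgr^d$ with counting measure. For $t\in\Gamma$, define unitaries on $L_2(\Gamma)$ by
\[
(U(t)\xi)(s)=e^{\frac i2(t,\theta s)}\xi(s-t),\qquad (V(t)\xi)(s)=e^{\frac i2(s,\theta t)}\xi(s-t).
\]
We have $U(t)U(s)=e^{\frac i2(t,\theta s)}U(t+s)$. The von Neumann algebra $\M$ generated by the $U(t)$ is $L_\infty(\Rl^d_\theta)$ or $L_\infty(\Circ^d_\theta)$ respectively. It commutes with every $V(t)$.

Put $U(f)=\int_\Gamma f(t)U(t)\,dt$. There is a faithful normal semifinite trace $\tau$ on $\M$ with $\tau(U(f))=f(0)$ for Schwartz $f$. The Fourier transform $\hat x(t)=\tau(xU(t)^*)$ extends to a unitary $L_2(\M)\to L_2(\Gamma)$, which carries left multiplication to the given action of $\M$. We identify these two spaces.

We write $D_k$ and $g(\nabla)$ for multiplication by $t_k$ and by $g(t)$, and $-\Delta=\sum_kD_k^2$. An element $x\in\M\cap L_2(\M)$ has the integral kernel
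\begin{equation}\label{kernel}
(s,t)\mapsto e^{\frac i2(s,\theta t)}\hat x(s-t)=(V(t)\hat x)(s).
\end{equation}
Hence, for $x,y\in\M\cap L_2(\M)$ and $g_1,g_2\in(L_2\cap L_\infty)(\Gamma)$,
\begin{equation}\label{plancherel}
\langle yg_1(\nabla),xg_2(\nabla)\rangle=\tau(y^*x)\int_\Gamma\overline{g_1}g_2 .
\end{equation}
The Riesz transforms are $b_k=D_k(-\Delta)^{-1/2}$, taken to be zero on $\ker\Delta$. If $\Gamma=\Rl^d$ and $g\in L_\infty(\Sb^{d-1})$, then $\pi_2(g)$ denotes multiplication by $g(t/|t|)$.

The translations $\alpha_s(x)=e^{i(s,\nabla)}xe^{-i(s,\nabla)}$, $s\in\Rl^d$, are trace-preserving automorphisms of $\M$. They act on $L_2(\M)$ as $e^{i(s,\nabla)}$. We denote their generators by $\partial_k$, and put $f*x=\int f(s)\alpha_s(x)\,ds$.

Now let $\Gamma=\Rl^d$. We say that $x\in L_1(\M)$ has \emph{bandwidth} $R$ if $\hat x(t)=0$ for $|t|>R$. Such a band-limited element equals $U(\hat x)$, so it is bounded, and its derivatives are again band-limited.

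\begin{defi}
For an integer $s\geq0$, the space $W^{s,1}(\Rl^d_\theta)$ has the norm $\sum_{|\gamma|\leq s}\|\partial^\gamma x\|_{L_1}$. For non-integer $s>0$ it is, as usual, the Besov space $B^s_{1,1}$. Its norm is the infimum of $\sum_{j\geq0}2^{js}\|x_j\|_{L_1}$ over all expansions $x=\sum_jx_j$ in which $x_j$ has bandwidth $2^j$.
\end{defi}

These Banach spaces decrease with $s$. Convolution with an approximate identity shows that the band-limited elements are dense in each of them.

\subsection{Geometry of Lie groups}\label{lie def}
Let $G$ be a connected Lie group of dimension $d$, not necessarily unimodular. Fix a basis $X_1,\dots,X_d$ of right-invariant vector fields and declare it orthonormal. The resulting metric is complete and has bounded curvature, and its volume $dg$ is a right Haar measure. On $L_2(G)$ put $D_k=-iX_k$. Then $-\Delta=\sum_kD_k^*D_k$ is the Laplace--Beltrami operator. In this case we set
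\[
\M=L_\infty(G),\qquad \tau(x)=(2\pi)^{-d}\int_Gx(g)\,dg,\qquad b_k=D_k(1-\Delta)^{-1/2}.
\]
The Riesz transforms $b_k$ are contractions which commute with right translations.

\section{Main construction}\label{main}
Let $\M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. It acts on $H=L_2(\M)$ by left multiplication, and we put $\nf=\M\cap L_2(\M)$. Let $0\leq J\leq1$ be an injective operator on $H$, and let
\[
E_\lambda=\chi_{(1/\lambda,\infty)}(J),\qquad\lambda>0.
\]
Let $\A$ be a $C^*$-algebra of operators on $H$ which contains $1$. Let $\sigma$ be a $*$-homomorphism of $\A$ onto a $C^*$-algebra $\B\neq0$, and let $\psi$ be a faithful positive functional on $\B$. We write $X_\lambda\approx Y_\lambda$ if $\|X_\lambda-Y_\lambda\|_2=o(\lambda^{1/2})$ as $\lambda\to\infty$. Consider the following conditions.
\begin{enumerate}
\item[(A)] For $x,y\in\nf$ and $b\in\A$ we have $\|xE_\lambda\|_2^2\leq C\lambda\|x\|_{L_2}^2$ for all $\lambda>0$, and
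\[
\lim_{\lambda\to\infty}\lambda^{-1}\langle yE_\lambda,bxE_\lambda\rangle=\tau(y^*x)\psi(\sigma(b)).
\]
\item[(B)] For $x\in\M$, $y\in\nf$ and $b\in\A$ we have $xbyE_\lambda\approx bxyE_\lambda$.
\item[(C)] The $C^*$-algebra $\A$ is generated by a set $\mathcal G=\mathcal G^*$ such that, for $b\in\mathcal G$ and all finite families $\xi_j\in(L_2\cap L_4)(\M)$,
\[
\Big\|\sum_j(b\xi_j)(b\xi_j)^*\Big\|_{L_2}\leq C_b\Big\|\sum_j\xi_j\xi_j^*\Big\|_{L_2}.
\]
\end{enumerate}

\subsection{The symbol map}
Since $\psi$ is faithful, $\M\otimes_{\min}\B$ acts faithfully on $H\otimes L_2(\B,\psi)$.

\begin{thm}\label{symbol}
Assume {\rm(A)} and {\rm(B)}. There is a unique $*$-homomorphism $\sym:\Pi(\M,\A)\to\M\otimes_{\min}\B$ with $\sym(x)=x\otimes1$ for $x\in\M$ and $\sym(b)=1\otimes\sigma(b)$ for $b\in\A$. For $T\in\Pi(\M,\A)$ and $x,y\in\nf$,
\begin{equation}\label{szego}
\lim_{\lambda\to\infty}\lambda^{-1}\langle yE_\lambda,TxE_\lambda\rangle=\langle y\otimes1,\sym(T)(x\otimes1)\rangle .
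\end{equation}
\end{thm}
\begin{proof}
For $w$ in the algebraic free product of $\M$ and $\A$, let $T_w$ be the corresponding operator on $H$, and let $s_w$ be the corresponding element of $\M\otimes\B$. As $\nf$ is an ideal, (B) and induction give
\[
x_1a_1\cdots x_na_n\,xE_\lambda\approx(a_1\cdots a_n)(x_1\cdots x_nx)E_\lambda,\qquad x_i\in\M,\ a_i\in\A,\ x\in\nf.
\]
By (A), formula \eqref{szego} therefore holds with $T_w$ and $s_w$ in place of $T$ and $\sym(T)$.

Take finitely many $y_i\in\nf$ and $a_i\in\A$, and put $\zeta=\sum_iy_i\otimes\sigma(a_i)$ and $Z_\lambda=\sum_ia_iy_iE_\lambda$. Applying the above to $a_i^*w^*wa_j$ and to $a_i^*a_j$, we get
\[
\|s_w\zeta\|^2=\lim\lambda^{-1}\|T_wZ_\lambda\|_2^2\leq\|T_w\|^2\lim\lambda^{-1}\|Z_\lambda\|_2^2=\|T_w\|^2\|\zeta\|^2 .
\]
The vectors $\zeta$ are dense, so $\|s_w\|_{\min}\leq\|T_w\|$. Thus $T_w\mapsto s_w$ is well defined and contractive. All the assertions follow by continuity.
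\end{proof}

\subsection{Eigenvalue sums}
\begin{defi}
A bounded operator $T$ is admissible if $\|E_\lambda Te\|_4^4\leq C_T\lambda\tau(e)$ for all $\lambda>0$ and all projections $e\in\M$.
\end{defi}

Let $\Pi_0$ be the $*$-algebra generated by $\M$ and $\mathcal G$. It is dense in $\Pi(\M,\A)$.

\begin{lem}\label{admissible}
If {\rm(A)} and {\rm(C)} hold, then every $T\in\Pi_0$ is admissible.
\end{lem}
\begin{proof}
By (A), for $x\in\M\cap L_4(\M)$,
\begin{equation}\label{L4}
\|xE_\lambda\|_4^4=\|E_\lambda x^*xE_\lambda\|_2^2\leq C\lambda\|x\|_{L_4}^4 .
\end{equation}
Write an operator of finite rank as $K=\sum_j|\xi_j\rangle\langle\eta_j|$ with orthonormal $\eta_j$. Then $\|xK\|_2^2=\tau(x^*x\sum_j\xi_j\xi_j^*)$, and so
\[
N(K):=\sup\{\|xK\|_2:\ x\in\M,\ \|x\|_{L_4}\leq1\}=\Big\|\sum_j\xi_j\xi_j^*\Big\|_{L_2}^{1/2}.
\]
An inequality $N(SK)\leq C_SN(K)$ holds for $S\in\M$ by the first expression, and for $S\in\mathcal G$ by the second. Hence it holds for $S=T^*$. By \eqref{L4}, $N(E_\lambda K)\leq C\lambda^{1/4}\|K\|_4$. Therefore
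\[
\|eT^*E_\lambda K\|_2\leq\tau(e)^{1/4}N(T^*E_\lambda K)\leq C(\lambda\tau(e))^{1/4}\|K\|_4 .
\]
It remains to take the supremum over $\|K\|_4\leq1$.
\end{proof}

The following theorem uses none of the conditions (A)--(C).

\begin{thm}\label{eigen}
Let $T$ be admissible, and let $z\in L_1(\M)$ satisfy $zJ\in\Lc_{1,\infty}$. Put $z_m=z\chi_{(2^{m-1},2^m]}(|z|)$. Then, as $k\to\infty$,
\begin{equation}\label{eigen formula}
\Lambda_{2^k}(TzJ)=\sum_{m\in\Itgr}\Tr\big(JE_{2^{k+m}}Tz_mE_{2^{k+m}}\big)+O(1).
\end{equation}
For every continuous normalised trace $\varphi$ there is a constant $C$, independent of $z$, such that
\begin{equation}\label{interp}
|\varphi(TzJ)|\leq C\|z\|_{L_1}^{1/8}\|zJ\|_{1,\infty}^{7/8}.
\end{equation}
\end{thm}
\begin{proof}
Let $z=u|z|\neq0$ be the polar decomposition. Put
\[
e_m=\chi_{(2^{m-1},2^m]}(|z|),\qquad f_m=ue_mu^*,\qquad F_j=E_{2^{j+1}}-E_{2^j}.
\]
Then $JF_j\leq2^{-j}$ and $\sum_m2^m\tau(f_m)\leq2\|z\|_{L_1}$. The traces in \eqref{eigen formula} are defined, because $E_\lambda Tz_mE_\lambda=E_\lambda Tf_m\cdot zE_\lambda\in\Lc_4\cdot\Lc_{1,\infty}$.

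\emph{Step 1: a Cwikel decomposition.} For $i\in\Itgr$ let
\[
B_i=\sum_mF_{i+m}J^{1/8}Tu|z|^{1/8}e_m .
\]
The summands have orthogonal left supports and orthogonal right supports. Hence $\|B_i\|_\infty\leq2^{-i/8}\|T\|$, and by admissibility
\[
\|B_i\|_4^4\leq2^{-i/2}\sum_m\|E_{2^{i+m+1}}Tf_m\|_4^4\leq C2^{i/2}\|z\|_{L_1}.
\]
So $B=\sum_iB_i$ converges in norm, and $B_{<k}=\sum_{i<k}B_i$ satisfies
\begin{equation}\label{B bounds}
\|B-B_{<k}\|_\infty\leq C2^{-k/8},\qquad\|B_{<k}\|_4\leq C2^{k/8}\|z\|_{L_1}^{1/4},\qquad k\in\Itgr.
\end{equation}
We have $\mu(n,B)\leq\|B-B_{<k}\|_\infty+(n+1)^{-1/4}\|B_{<k}\|_4$. Choosing $2^k$ comparable to $(n+1)/\|z\|_{L_1}$ gives $\|B\|_{8,\infty}\leq C\|z\|_{L_1}^{1/8}$.

\emph{Step 2: an isospectral operator.} Let $S=|z|^{7/8}J^{7/8}$. By Lemma \ref{araki}, $\|S\|_{8/7,\infty}\leq C\|zJ\|_{1,\infty}^{7/8}$. Put $X=TzJ$ and $Y=BS$. Since $Be_m=J^{1/8}Tu|z|^{1/8}e_m$ for all $m$, we have $B|z|^{7/8}\xi=J^{1/8}Tz\xi$ for $\xi\in\dom(z)$. Thus
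\[
J^{1/8}X=YJ^{1/8}.
\]
For $\nu\neq0$, the injective operator $J^{1/8}$ maps $\ker(X-\nu)^n$ into $\ker(Y-\nu)^n$, and $\ker(Y^*-\bar\nu)^n$ into $\ker(X^*-\bar\nu)^n$. As $X$ and $Y$ are compact, they have the same nonzero eigenvalues with the same multiplicities. Hence $\varphi(X)=\varphi(BS)$, and \eqref{interp} follows from H\"older's inequality.

\emph{Step 3: the eigenvalue sums of $BS$.} Let $B^{(k)}$ and $S^{(k)}$ consist of the first $2^k$ terms of the Schmidt expansions of $B$ and $S$. The operator
\[
A_k=BS-(B-B^{(k)})(S-S^{(k)})
\]
has rank at most $2^{k+1}$, and $\|BS-A_k\|_\infty=O(2^{-k})$. Furthermore,
\[
A_k-B_{<k}S=(B-B_{<k})S^{(k)}+(B^{(k)}-B_{<k})(S-S^{(k)}).
\]
The weak Schatten bounds on $B$ and $S$ give
\[
\|S^{(k)}\|_1=O(2^{k/8}),\qquad\|B^{(k)}\|_4=O(2^{k/8}),\qquad\|S-S^{(k)}\|_{4/3}=O(2^{-k/8}).
\]
Together with \eqref{B bounds}, they show that $\|A_k-B_{<k}S\|_1=O(1)$. By Lemma \ref{dyadic}(1),
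\[
\Lambda_{2^k}(BS)=\Tr(B_{<k}S)+O(1)=\sum_m\Tr(B_{<k}e_mS)+O(1),
\]
where we used that $\sum_me_mS=S$ in $\Lc_{4/3}$. Finally, $B_{<k}e_mS=J^{1/8}E_{2^{k+m}}Tz_mJ^{7/8}$, and \eqref{eigen formula} follows by cyclicity.
\end{proof}

\subsection{The abstract trace theorem}
For $z\in L_1(\M)$, the tensor product of $\tau(\,\cdot\,z)$ and $\psi$ is a functional on $\M\otimes_{\min}\B$ of norm at most $\|z\|_{L_1}\psi(1)$. We denote its value at $s$ by $(\tau\otimes\psi)(s(z\otimes1))$.

\begin{thm}\label{abstract}
Assume {\rm(A)}, {\rm(B)} and {\rm(C)}. Let $z$ be a closed densely defined operator affiliated with $\M$ such that $zJ\in\Lc_{1,\infty}$. Then $z\in L_1(\M)$, and
\begin{equation}\label{abstract formula}
\varphi(TzJ)=(\tau\otimes\psi)\big(\sym(T)(z\otimes1)\big)
\end{equation}
for all $T\in\Pi(\M,\A)$ and all continuous normalised traces $\varphi$.
\end{thm}
\begin{proof}
\emph{Step 1: $T\in\Pi_0$, and $z=e$ is a projection of finite trace.} Let $a$ be the right hand side of \eqref{abstract formula}, and put $\Phi(\lambda)=\Tr(E_\lambda TeE_\lambda)$. We claim that $\Phi(\lambda)/\lambda\to a$.

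Write $\sym(T)$ as a finite sum $\sum_ix_i\otimes c_i$. Let $f$ be the supremum of the left supports of the $x_ie$. Then $\tau(f)<\infty$. Put $R=(1-f)T\in\Pi_0$. Applying \eqref{szego} to $T$ and to $R^*R$, we get
\[
\lambda^{-1}\Tr(E_\lambda fTeE_\lambda)\to a,\qquad\|ReE_\lambda\|_2=o(\lambda^{1/2}).
\]
Also $\mu(j,eE_\lambda)\leq\lambda\mu(j,eJ)\leq C\lambda/(j+1)$. Hence, for each $n\geq1$, there is a projection $Q$ of rank at most $n$ with $\|eE_\lambda(1-Q)\|_{4/3}\leq C\lambda n^{-1/4}$. As $R$ is admissible,
\begin{align*}
\|E_\lambda ReE_\lambda\|_1&\leq\|ReE_\lambda Q\|_1+\|E_\lambda Re\|_4\|eE_\lambda(1-Q)\|_{4/3}\\
&\leq n^{1/2}\|ReE_\lambda\|_2+C\lambda(\lambda/n)^{1/4}.
\end{align*}
Taking $n=\lceil M\lambda\rceil$ with $M$ arbitrarily large shows that the left hand side is $o(\lambda)$. This proves the claim.

By Theorem \ref{eigen} and the identity $JE_\lambda=\lambda^{-1}E_\lambda+\int_0^\lambda E_ss^{-2}\,ds$,
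\[
\Lambda_{2^k}(TeJ)=s_k+O(1),\qquad s_k=2^{-k}\Phi(2^k)+\int_0^{2^k}\Phi(s)s^{-2}\,ds .
\]
The claim gives $s_{k+1}-s_k\to a\log2$. So $\varphi(TeJ)=a$ by Lemma \ref{dyadic}(2).

\emph{Step 2: integrability.} Let $z=u|z|$ be as in the theorem, and put $p_n=\chi_{(1/n,n]}(|z|)$. The operator $p_nJ$ is a bounded multiple of $zJ$, so it lies in $\Lc_{1,\infty}$. For every projection $e\leq p_n$ of finite trace, Step 1 gives
\[
\psi(1)\tau(e)=\varphi(eJ)\leq C\|p_nJ\|_{1,\infty}.
\]
By semifiniteness, $\tau(p_n)<\infty$. Step 1 with $e=p_n$ and $T=|z|p_n$ then gives
\[
\psi(1)\tau(|z|p_n)=\varphi(|z|p_nJ)\leq C\|zJ\|_{1,\infty}.
\]
Letting $n\to\infty$, we find that $z\in L_1(\M)$.

\emph{Step 3: the general case.} Let $T\in\Pi_0$. Step 1, applied to $Tzp_n\in\Pi_0$ and $e=p_n$, proves \eqref{abstract formula} with $zp_n$ in place of $z$. We have
\[
\|z-zp_n\|_{L_1}\to0,\qquad\|(z-zp_n)J\|_{1,\infty}=\|u(1-p_n)u^*zJ\|_{1,\infty}\leq\|zJ\|_{1,\infty}.
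\]
By \eqref{interp}, $\varphi(T(z-zp_n)J)\to0$. This proves \eqref{abstract formula} for $T\in\Pi_0$, and both sides are norm-continuous in $T$.
\end{proof}

\section{Verification of the conditions}
From now on $J=(1-\Delta)^{-d/2}$ and $\psi=\frac1d\int_{\Sb^{d-1}}$. Unless stated otherwise, $\A$ is generated by $\mathcal G=\{1,b_k,b_k^*:1\leq k\leq d\}$, and $\B=C(\Sb^{d-1})$. The map $\sigma$ sends $b_k$ to the $k$th coordinate function. Its existence is evident for $\Rl^d_\theta$ and $\Circ^d_\theta$. For Lie groups it is proved in Appendix \ref{scaling}.

\subsection{Noncommutative Euclidean spaces and tori}
\begin{lem}\label{nc verification}
Conditions {\rm(A)--(C)} hold for $\Rl^d_\theta$ and $\Circ^d_\theta$. For $\Rl^d_\theta$, conditions {\rm(A)} and {\rm(B)} also hold with $\A=\pi_2(L_\infty(\Sb^{d-1}))$ and $\sigma=\pi_2^{-1}$.
\end{lem}
\begin{proof}
Here $E_\lambda=\chi_{\Omega_\lambda}(\nabla)$, where $\Omega_\lambda=\{t\in\Gamma:\langle t\rangle^d<\lambda\}$ has measure at most $C\lambda$. The bound in (A) follows from \eqref{plancherel}.

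Each $b\in\A$ equals $g(\nabla)$, where $g(t)=\sigma(b)(t/|t|)$ for $t\neq0$. By \eqref{kernel}, for $y\in\nf$,
\[
\|[b,y]E_\lambda\|_2^2=\int_\Gamma|\hat y(s)|^2\int_{\Omega_\lambda}|g(t+s)-g(t)|^2\,dt\,ds .
\]
The inner integral is at most $C\lambda$, and it is $o(\lambda)$ for fixed $s$. Indeed, if $\sigma(b)$ is continuous, the integrand tends to zero at infinity. If $\Gamma=\Rl^d$ and $\sigma(b)$ is merely bounded, we rescale $t$ by $\lambda^{1/d}$ and use the continuity of translations in $L_{2,\mathrm{loc}}$. Hence $byE_\lambda\approx ybE_\lambda$. Now (B) follows from $[b,x]y=[b,xy]-x[b,y]$. The limit in (A) follows from \eqref{plancherel}, because $\lambda^{-1}\int_{\Omega_\lambda}g\to\psi(\sigma(b))$.

For (C), view $(\xi_j)$ as a row in $L_4(\M\bar\otimes\Lc(\ell_2))$. Its norm is $\|\sum_j\xi_j\xi_j^*\|_{L_2}^{1/2}$. We use two facts from \cite{BGM}. Noncommutative $L_p$-spaces, $1<p<\infty$, have the UMD property. For a strongly continuous group of isometries $(W_s)$ of a UMD space, the operators $\frac1{\pi i}\int_{\delta<|s|<1/\delta}W_s\frac{ds}s$ are bounded by a constant which depends only on the space.

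Take $W_s=\alpha_{s\omega}\otimes\mathrm{id}$, where $\omega\in\Sb^{d-1}$. On $L_2$ these operators converge strongly to $\mathrm{sgn}(\omega,\nabla)$ as $\delta\to0$. The $L_4$-norm is lower semicontinuous on $L_2$, so $\mathrm{sgn}(\omega,\nabla)$ satisfies the inequality in (C), uniformly in $\omega$. The same is then true of
\[
b_k=b_k^*=c_d\int_{\Sb^{d-1}}\omega_k\,\mathrm{sgn}(\omega,\nabla)\,d\omega.\qedhere
\]
\end{proof}

\subsection{Lie groups}
By elliptic regularity there is $\kappa_\lambda\in L_2(G)$ with $(E_\lambda\xi)(1)=\langle\kappa_\lambda,\xi\rangle$. By right invariance, $bE_\lambda$ has the integral kernel $(h,g)\mapsto(b\kappa_\lambda)(hg^{-1})$ for each $b\in\A$. The following local Weyl law is proved in Appendix \ref{scaling}.

\begin{lem}\label{local weyl}
The $*$-homomorphism $\sigma:\A\to C(\Sb^{d-1})$ exists and is surjective, and $\|\kappa_\lambda\|^2\leq C\lambda$. For every $b\in\A$ and every neighbourhood $O$ of $1\in G$,
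\[
\lambda^{-1}\langle\kappa_\lambda,b\kappa_\lambda\rangle\to(2\pi)^{-d}\psi(\sigma(b)),\qquad\lambda^{-1}\int_{G\setminus O}|b\kappa_\lambda|^2\to0 .
\]
\end{lem}

\begin{lem}\label{lie verification}
Conditions {\rm(A)--(C)} hold for every connected Lie group.
\end{lem}
\begin{proof}
From the form of the kernel,
\begin{equation}\label{lie plancherel}
\langle E_\lambda y,bE_\lambda x\rangle=\langle\kappa_\lambda,b\kappa_\lambda\rangle\int_G\bar yx,\qquad x,y\in\nf.
\end{equation}
Taking adjoints gives the bound in (A), and also $\|yE_\lambda\|_2=\|E_\lambda y\|_2$. For $y\in C_c(G)$,
\[
\langle E_\lambda y,yE_\lambda\rangle=\int_G|\kappa_\lambda(h)|^2\int_G\overline{y(g)}y(hg)\,dg\,dh=\|E_\lambda y\|_2^2+o(\lambda),
\]
by Lemma \ref{local weyl}, since the inner integral is bounded and continuous in $h$. Thus $yE_\lambda\approx E_\lambda y$. By density this holds for all $y\in\nf$, and (A) follows from \eqref{lie plancherel}.

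For $x\in\M$ and $y\in\nf$,
\[
\|xbE_\lambda y-bE_\lambda xy\|_2^2=\int_G|b\kappa_\lambda(h)|^2\int_G|x(hg)-x(g)|^2|y(g)|^2\,dg\,dh .
\]
The inner integral is bounded and tends to zero as $h\to1$. So the whole expression is $o(\lambda)$, and $xbyE_\lambda\approx xbE_\lambda y\approx bE_\lambda xy\approx bxyE_\lambda$. This is (B).

On a complete manifold with Ricci curvature bounded below, $\mathrm{grad}\,(1-\Delta)^{-1/2}$ is bounded on $L_p$ for $1<p<\infty$ \cite{Bakry}. Hence $b_k$ and $b_k^*$ are bounded on $L_4(G)$. By the Marcinkiewicz--Zygmund theorem they are bounded on $L_4(G;\ell_2)$, which is (C).
\end{proof}

\section{Cwikel-type estimates with the optimal exponent}
In this section $\M=L_\infty(\Rl^d_\theta)$, and $P_n=\chi_{n+[0,1)^d}(\nabla)$ for $n\in\Itgr^d$. The decomposition into cubes in the first lemma follows \cite{LeSZ}.

\begin{lem}\label{band}
Let $z$ have bandwidth $R\geq1$.
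\begin{enumerate}
\item We have $\|zP_0\|_1\leq C_dR^{d/2}\|z\|_{L_1}$ and $\|zJ\|_{1,\infty}\leq C_d\|zP_0\|_1$.
\item If $T$ is bounded and $TzE_\lambda\approx0$, then $\mu(n,TzJ)=o(1/n)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Omega$ be the ball of radius $R+\sqrt d$. Then $zP_0=\chi_\Omega(\nabla)u|z|^{1/2}\cdot|z|^{1/2}P_0$, and the first estimate follows from \eqref{plancherel}.

Let $T$ be bounded. Up to a bounded right factor, $TzJ$ equals $\sum_n\langle n\rangle^{-d}TzP_n$. Let $\nu_0\geq\nu_1\geq\cdots$ be the rearrangement of the double sequence $\langle n\rangle^{-d}\mu(j,TzP_n)$. Remove the $N$ largest terms from the Schmidt expansions of the summands. The remainders are orthogonal in $\Lc_2$, so
\begin{equation}\label{rows}
\mu(2N,TzJ)^2\leq\frac C{N+1}\sum_{i\geq N}\nu_i^2 .
\end{equation}
Since $zP_n=V(n)zP_0V(n)^*$, we have
\[
N_j(s):=\#\{n:\langle n\rangle^{-d}\mu(j,TzP_n)>s\}\leq Cs^{-1}\|T\|\,\mu(j,zP_0).
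\]
Summing over $j$ gives $\nu_i\leq C\|T\|\,\|zP_0\|_1/(i+1)$. With \eqref{rows}, this proves (1).

Under the assumption of (2), the set $\{n:\|TzP_n\|_2>\delta\}$ has density zero for each $\delta>0$. The points counted by $N_j(s)$ lie in a ball of volume $O(1/s)$, so $\limsup_{s\to0}sN_j(s)\leq C\delta$. Hence $sN_j(s)\to0$, and $s\sum_jN_j(s)\to0$ by dominated convergence. Thus $\nu_i=o(1/i)$, and \eqref{rows} gives (2).
\end{proof}

Lemma \ref{band} handles the space $B^{d/2}_{1,1}$. When $d$ is even, as it is for the Moyal plane, $W^{d/2,1}$ requires a cancellation argument. Let $n(v,A)$ be the number of singular values of $A$ which exceed $v$. We use the following case of Parcet's theorem \cite{Parcet}; see also \cite{Cadilhac} and \cite[Theorem 2.1]{CPSZ}.

\begin{thm}\label{parcet}
Let $h\in C_c^\infty(\Rl^d)$. Suppose that $|t|^d|h(t)|$, $|t|^{d+1}|\mathrm{grad}\,h(t)|$ and the Fourier transform of $h$ are bounded by $M$. Then, for $F\in L_1(\Rl^d;\Lc_1)$ and $v>0$,
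\[
v\int_{\Rl^d}n\big(v,(h*F)(s)\big)\,ds\leq C_dM\int_{\Rl^d}\|F(s)\|_1\,ds .
\]
\end{thm}

\begin{lem}\label{cancellation}
Let $h\in C^\infty(\Rl^d)$. Suppose that, outside some ball, $h$ is homogeneous of degree $-d$ and has mean zero on spheres about the origin. Then
\[
\|xh(\nabla)y^*\|_{1,\infty}\leq C_h\|x\|_{L_2}\|y\|_{L_2},\qquad x,y\in\nf.
\]
\end{lem}
\begin{proof}
Let $\phi\in C_c^\infty(\Rl^d)$ be radial, supported in the unit ball and equal to $1$ near $0$. The functions $h_r=h\phi(\cdot/r)$, $r\geq1$, satisfy the assumptions of Theorem \ref{parcet} with $M$ independent of $r$. For the Fourier transform, this is the classical consequence of the mean zero condition.

Put $K=|\hat x\rangle\langle\hat y|$, and let $\gamma_t$ be conjugation by $V(t)$. This is an action of $\Rl^d$. By \eqref{kernel},
\[
X_r:=xh_r(\nabla)y^*=\int h_r(t)\gamma_t(K)\,dt .
\]
We now use Calder\'on's transference argument. Let $F(s)=\gamma_{-s}(K)$ for $|s|\leq R+r$, and $F(s)=0$ otherwise. Then $(h_r*F)(s)=\gamma_{-s}(X_r)$ for $|s|\leq R$. Theorem \ref{parcet} gives
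\[
R^d\,v\,n(v,X_r)\leq C_h(R+r)^d\|K\|_1 .
\]
Letting $R\to\infty$, we get $\|X_r\|_{1,\infty}\leq C_h\|x\|_{L_2}\|y\|_{L_2}$. Finally let $r\to\infty$ and use the Fatou property.
\end{proof}

\begin{thm}\label{cwikel}
For every $\theta$ and every $z\in W^{d/2,1}(\Rl^d_\theta)$,
\[
\|z(1-\Delta)^{-d/2}\|_{1,\infty}\leq C_d\|z\|_{W^{d/2,1}}.
\]
\end{thm}
\begin{proof}
If $z_n\to z$ in $L_1(\M)$, then $z_n\cdot J\xi\to z\cdot J\xi$ in measure for each $\xi\in H$. So $z\mapsto zJ$ is a closed map from $L_1(\M)$ to $\Lc_{1,\infty}$, and we may assume that $z$ is band-limited. Put $w=\|z\|_{W^{d/2,1}}$ and $M=\|zJ\|_{1,\infty}$. By Lemma \ref{band}, $M<\infty$.

If $d$ is odd, apply the first estimate of Lemma \ref{band}(1) to each term of an expansion $z=\sum_jz_j$. This gives $\|zP_0\|_1\leq Cw$, and the second estimate gives $M\leq Cw$.

Let $d$ be even. By the addition theorem for spherical harmonics, there are real harmonic polynomials $Y_i$, homogeneous of degree $d$, with $\sum_iY_i(t)^2=|t|^{2d}$. They have mean zero on spheres. With $\phi$ as above,
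\[
1=\phi(t)+\sum_iY_i(t)\cdot(1-\phi(t))\frac{Y_i(t)}{|t|^{2d}} .
\]
Expand the first factor $Y_i$ into monomials, and split each monomial into two of degree $d/2$. We obtain an identity
\[
1=\sum_{|\beta|,|\beta'|\leq d/2}t^\beta h_{\beta\beta'}(t)t^{\beta'}
\]
in which every $h_{\beta\beta'}$ satisfies the assumptions of Lemma \ref{cancellation}. Consequently
\begin{equation}\label{square}
(zJ)^*zJ=\sum_{\beta,\beta'}(D^\beta zJ)^*h_{\beta\beta'}(\nabla)D^{\beta'}zJ .
\end{equation}
By polar decomposition, $(-i\partial)^\gamma z=a_\gamma|\partial^\gamma z|^{1/2}$, where $a_\gamma\in\nf$ and $\|a_\gamma\|_{L_2}^2\leq w$ for $|\gamma|\leq d/2$. The Leibniz rule, which is immediate from \eqref{kernel}, gives
\[
D^\beta zJ=\sum_{\gamma\leq\beta}\binom\beta\gamma a_\gamma X_{\beta\gamma},\qquad X_{\beta\gamma}=|\partial^\gamma z|^{1/2}D^{\beta-\gamma}J .
\]
If $\gamma\neq0$, then $t^{\beta-\gamma}\langle t\rangle^{-d}$ is square integrable, so $\|X_{\beta\gamma}\|_2^2\leq Cw$ by \eqref{plancherel}. If $\gamma=0$, then $X_{\beta0}=|z|^{1/2}J^{1/2}\cdot D^\beta J^{1/2}$, so $\|X_{\beta0}\|_{2,\infty}^2\leq3M$ by Lemma \ref{araki}.

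The right hand side of \eqref{square} is thus a linear combination of the operators
\[
X_{\beta\gamma}^*\cdot a_\gamma^*h_{\beta\beta'}(\nabla)a_{\gamma'}\cdot X_{\beta'\gamma'} .
\]
By Lemma \ref{cancellation}, the middle factor has quasi-norm at most $Cw$ in $\Lc_{1,\infty}$. H\"older's inequality yields
\[
M^2=\|(zJ)^*zJ\|_{1/2,\infty}\leq Cw(w+M).
\]
Since $M$ is finite, $M\leq Cw$.
\end{proof}

\begin{thm}\label{sharp}
For every $\theta$ and every $0\leq s<d/2$, condition \eqref{min} fails for some $z\in W^{s,1}(\Rl^d_\theta)$.
\end{thm}
\begin{proof}
We may increase $s$ and assume that it is not an integer. If the assertion were false, the closed graph theorem would give
\[
\|zP_0\|_{1,\infty}\leq C\|zJ\|_{1,\infty}\leq CR^s\|z\|_{L_1}
\]
for all $z$ of bandwidth $R\geq1$. Put $q(X)=\|X\|_2^3/\|X\|_4^2$. Optimising over $N\geq1$ in $\|X\|_2^2\leq N^{1/2}\|X\|_4^2+N^{-1}\|X\|_{1,\infty}^2$ shows that $q(X)\leq C\|X\|_{1,\infty}$. So it suffices to find, for large $R$, an element $z\neq0$ of bandwidth $O(R)$ with
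\begin{equation}\label{lower}
q(zP_0)\geq cR^{d/2}\|z\|_{L_1}.
\end{equation}
We may choose the orthonormal coordinates so that $\theta$ is the direct sum of an invertible matrix and a zero matrix. Both sides of \eqref{lower} are multiplicative under tensor products, so we treat these two cases separately.

If $\theta=0$, take $\hat z=\phi(\cdot/R)$. Then $\|z\|_{L_1}$ is independent of $R$, while $q(zP_0)\geq\|zP_0\|_2=cR^{d/2}$.

If $\det\theta\neq0$, then $\M\cong\Lc(L_2(\Rl^{d/2}))$ contains a minimal projection $p$ for which $\hat p$ is a Gaussian. Choose a Schwartz function $f$ such that $y=f*p\neq0$ has bandwidth $1$. Put
\[
\Sigma=\{n\in4\Itgr^d:|n|\leq R\},\qquad w=\sum_{n\in\Sigma}U(n),\qquad z=yw .
\]
For every $r\in\Rl^d$,
\[
\|\alpha_r(p)w\|_{L_1}\leq\tau(p)^{1/2}\|\alpha_r(p)w\|_{L_2}\leq C\Big\|\sum_{n\in\Sigma}|\hat p(\cdot-n)|\Big\|_{L_2}\leq C|\Sigma|^{1/2}.
\]
Hence $\|z\|_{L_1}\leq C|\Sigma|^{1/2}$. The Fourier transforms of the $yU(n)$ have disjoint supports, so $\|zP_0\|_2^2=\|z\|_{L_2}^2=c|\Sigma|$. By \eqref{kernel}, $P_0U(n)^*y^*yU(m)P_0=0$ for distinct $n,m\in\Sigma$. Thus $P_0z^*zP_0=P_0vP_0$, where $v=\sum_{n\in\Sigma}U(n)^*y^*yU(n)$, and
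\[
\|zP_0\|_4^4\leq\|v\|_{L_2}^2=\sum_{n,m\in\Sigma}\int|\widehat{y^*y}(t)|^2e^{i(t,\theta(n-m))}\,dt\leq C|\Sigma| .
\]
The last step uses that $\widehat{y^*y}\in C_c^\infty(\Rl^d)$ and that $\theta$ is invertible. We conclude that $q(zP_0)\geq c|\Sigma|$, which gives \eqref{lower}.
\end{proof}

\section{Connes' trace formula in the examples}

\subsection{The formula under the minimal assumption}
\begin{thm}\label{examples}
Let $X$ be $\Rl^d_\theta$ or $\Circ^d_\theta$, with arbitrary $\theta$, or a connected Lie group of dimension $d$. Let $z$ be a closed densely defined operator affiliated with $L_\infty(X)$ such that $z(1-\Delta)^{-d/2}\in\Lc_{1,\infty}$. Then $z\in L_1(X)$, and
\[
\varphi\big(Tz(1-\Delta)^{-d/2}\big)=\frac1d\Big(\tau\otimes\int_{\Sb^{d-1}}\Big)\big(\sym(T)(z\otimes1)\big)
\]
for every continuous normalised trace $\varphi$ and every $T$ in the $C^*$-algebra generated by $L_\infty(X)$ and $b_1,\dots,b_d$.
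\end{thm}
\begin{proof}
Combine Theorem \ref{abstract} with Lemmas \ref{nc verification} and \ref{lie verification}.
\end{proof}

\subsection{Arbitrary traces on noncommutative Euclidean space}
\begin{thm}\label{all traces}
Let $z$ be affiliated with $L_\infty(\Rl^d_\theta)$ and satisfy \eqref{min}. Let $T=\pi_2(g)x$, where $g\in L_\infty(\Sb^{d-1})$ and $x\in L_\infty(\Rl^d_\theta)$. Then
\begin{equation}\label{log formula}
\Lambda_n\big(Tz(1-\Delta)^{-d/2}\big)=\frac1d\int_{\Sb^{d-1}}g\cdot\tau\big(xz\log_+(n|z|)\big)+O(1).
\end{equation}
Moreover, \eqref{ctt} holds for this $T$ and every continuous normalised trace.
\end{thm}
\begin{proof}
We have $z\in L_1$ by Theorem \ref{examples}. Applying \eqref{plancherel} to the truncations $zp_n$ shows that also $z\in L_2$. The operator $T$ is admissible by \eqref{L4}, because $\pi_2(g)$ commutes with $E_\lambda$. By \eqref{plancherel} and polar coordinates,
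\[
\Tr(JE_\lambda Tz_mE_\lambda)=\tau(xz_m)\int_{\Omega_\lambda}g\Big(\frac t{|t|}\Big)\frac{dt}{\langle t\rangle^d}=\tau(xz_m)\big(\psi(g)\log_+\lambda+O(1)\big),
\]
uniformly in $\lambda>0$. As $\sum_m\|z_m\|_{L_1}<\infty$, Theorem \ref{eigen} gives
\[
\Lambda_{2^k}(TzJ)=s_k+O(1),\qquad s_k=\psi(g)\log2\sum_m(k+m)_+\tau(xz_m).
\]
If $2^k\leq n<2^{k+1}$ and $2^{m-1}<v\leq2^m$, then $|\log_+(nv)-(k+m)_+\log2|\leq\log2$. This yields \eqref{log formula}. Finally, $s_{k+1}-s_k\to\psi(g)\tau(xz)\log2$, so Lemma \ref{dyadic}(2) applies.
\end{proof}

\begin{cor}\label{entropy}
Let $z\geq0$ be affiliated with $L_\infty(\Rl^d_\theta)$ and satisfy \eqref{min}. All normalised traces agree on $z(1-\Delta)^{-d/2}$ if and only if $\tau(z|\log z|)<\infty$. If $\det\theta\neq0$, this fails for some $z\geq0$ which belongs to $W^{m,1}$ for all $m$. Thus the continuity of $\varphi$ cannot be omitted from \cite[Theorem 6.15]{MSZ}.
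\end{cor}
\begin{proof}
A common value must equal $\psi(1)\tau(z)$. By Theorems \ref{spectral} and \ref{all traces}, it exists exactly when
\[
\tau(z\log_+(nz))-\tau(z)\log n=\tau\big(z\log\max(z,1/n)\big)
\]
is bounded in $n$. Since $z\in L_2$, monotone convergence gives the first assertion.

If $\det\theta\neq0$, identify $\M$ with $\Lc(L_2(\Rl^{d/2}))$. The $\alpha_s$ become the conjugations by Weyl operators. Let $p$ be the projection onto a function in $C_c^\infty(\Rl^{d/2})$. Then $p\in W^{m,1}$ for all $m$, and there are $s_n$ such that the projections $\alpha_{s_n}(p)$ are pairwise orthogonal. Take $z=\sum_{n\geq2}(n\log^2n)^{-1}\alpha_{s_n}(p)$.
\end{proof}

\subsection{Measurable symbols on noncommutative Euclidean space}
By Theorem \ref{symbol} and Lemma \ref{nc verification}, there is a symbol map
\[
\sym:\Pi\big(L_\infty(\Rl^d_\theta),L_\infty(\Sb^{d-1})\big)\to L_\infty(\Rl^d_\theta)\otimes_{\min}L_\infty(\Sb^{d-1}).
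\]
For $\theta=0$, a symbol map on this algebra was constructed in \cite{SZ1}.

\begin{thm}\label{measurable}
Let $\theta$ be arbitrary and $z\in W^{d/2,1}(\Rl^d_\theta)$. Then \eqref{ctt} holds for every $T\in\Pi(L_\infty(\Rl^d_\theta),L_\infty(\Sb^{d-1}))$ and every continuous normalised trace.
\end{thm}
\begin{proof}
By Theorem \ref{cwikel}, both sides are continuous in $z$ and in $T$. So we may assume that $z$ is band-limited and that $\sym(T)$ is a finite sum $\sum_ix_i\otimes g_i$. The operator $R=T-\sum_i\pi_2(g_i)x_i$ has symbol zero. By \eqref{szego}, applied to $R^*R$, we have $RzE_\lambda\approx0$. Lemma \ref{band}(2) gives $\varphi(RzJ)=0$. The remaining terms are covered by Theorem \ref{all traces}.
\end{proof}

\section{Conclusion}
In each example, the trace formula holds for the largest class of elements $z$ for which it can be stated. On $\Rl^d_\theta$ we have determined which spaces $W^{s,1}$ lie in this class, but we have not described the class in terms of $z$ alone. Appendix \ref{counter section} shows that condition (C) cannot be dropped from Theorem \ref{abstract}. That example has $\theta=0$, and we have not decided whether a similar one exists for $\det\theta\neq0$. As in \cite{MSZ}, our symbols take values in a tensor product, so non-trivial cosphere bundles are not covered.

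\appendix

\section{The scaling limit on a Lie group}\label{scaling}
\begin{proof}[Proof of Lemma \ref{local weyl}]
Use exponential coordinates $t$, relative to the basis $X_k$, on a small ball $\Omega\subset\Rl^d$. For $r\geq1$, define $I_r:L_2(\Rl^d)\to L_2(G)$ by $(I_r\xi)(t)=r^{d/2}\xi(rt)$ on $\Omega$, and by zero elsewhere. These maps are uniformly bounded. As $r\to\infty$, we have $\langle I_r\xi,I_r\eta\rangle\to\langle\xi,\eta\rangle$, and the mass of $I_r\xi$ concentrates at $1\in G$.

Write $\xi_r\sim\eta_r$ if $\|\xi_r-\eta_r\|\to0$. For a bounded family of operators, write $A_r\leadsto A$ if $A_rI_r\xi\sim I_rA\xi$ for all $\xi$. It is enough to check this on a dense set. The relation respects sums, products and uniform limits, and it implies $\|A\|\leq\sup_r\|A_r\|$.

\emph{Step 1: functions of the Laplacian.} Put $L_r=r^{-2}(1-\Delta)$. On $\Rl^d$ put $Q_k=-i\partial/\partial t_k$ and $L=\sum_kQ_k^2$. Freezing coefficients at the origin gives, for $\xi\in C_c^\infty(\Rl^d)$ and integers $n\geq1$,
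\begin{equation}\label{freeze}
r^{-1}D_kI_r\xi\sim I_rQ_k\xi\sim r^{-1}D_k^*I_r\xi,\qquad L_r^nI_r\xi\sim I_rL^n\xi .
\end{equation}
As $(1+L)C_c^\infty$ is dense, $(1+L_r)^{-1}\leadsto(1+L)^{-1}$. By the Stone--Weierstrass theorem, $f(L_r)\leadsto f(L)$ for $f\in C_0([0,\infty))$. This remains true if $f$ has a jump at $1$. Indeed, $L$ has no eigenvalues, so for a given $\xi$ there are $f_1,f_2\in C_0([0,\infty))$ with $|f-f_1|\leq f_2$ and $\|f_2(L)\xi\|$ arbitrarily small.

\emph{Step 2: the Riesz transforms.} Let $\xi\in C_c^\infty(\Rl^d)$. Taking $f(s)=s^{1/2}/(1+s)$ gives $L_r^{1/2}I_r\xi\sim I_rL^{1/2}\xi$. Hence
\[
b_kI_rL^{1/2}\xi\sim b_kL_r^{1/2}I_r\xi=r^{-1}D_kI_r\xi\sim I_rQ_k\xi .
\]
On $C_c^\infty(G)$, the operator $b_k^*D_j^*-b_j^*D_k^*=(1-\Delta)^{-1/2}[D_k^*,D_j^*]$ is a linear combination of the $b_l^*$, so it is bounded. The operator $\sum_jb_j^*D_j-(1-\Delta)^{1/2}$ is bounded as well. With \eqref{freeze}, this gives
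\begin{align*}
b_k^*I_rL\xi&\sim r^{-1}\sum_jb_k^*D_j^*I_rQ_j\xi\sim r^{-1}\sum_jb_j^*D_k^*I_rQ_j\xi\\
&\sim r^{-1}\sum_jb_j^*D_jI_rQ_k\xi\sim I_rL^{1/2}Q_k\xi .
\end{align*}
The spaces $L^{1/2}C_c^\infty$ and $LC_c^\infty$ are dense. Therefore $b_k\leadsto Q_kL^{-1/2}$ and $b_k^*\leadsto Q_kL^{-1/2}$. It follows that every $b\in\A$ satisfies $b\leadsto\sigma(b)(QL^{-1/2})$ for a unique $\sigma(b)\in C(\Sb^{d-1})$. The map $\sigma$ is a $*$-homomorphism. Its range contains the coordinate functions, so it is surjective.

\emph{Step 3: the kernels.} Let $\kappa\in L_2(\Rl^d)$ represent the functional $\xi\mapsto(\chi_{[0,1)}(L)\xi)(0)$. The heat kernel of $\Delta$ at $(1,1)$ equals $\int e^{-t(\lambda^{2/d}-1)}\,d\|\kappa_\lambda\|^2$, and it is asymptotic to $(4\pi t)^{-d/2}$ as $t\to0$. By Karamata's theorem, $\lambda^{-1}\|\kappa_\lambda\|^2\to\|\kappa\|^2$. Since $\kappa_\lambda=0$ for $\lambda\leq1$, we also have $\|\kappa_\lambda\|^2\leq C\lambda$.

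Consequently the functionals $\ell_r(\eta)=r^{-d/2}((1+L_r)^{-d}\eta)(1)$ satisfy
\[
\|\ell_r\|^2=r^{-d}\int(1+r^{-2}\lambda^{2/d})^{-2d}\,d\|\kappa_\lambda\|^2\leq C .
\]
By \eqref{freeze}, $\ell_r(I_r\eta)\to((1+L)^{-d}\eta)(0)$ for $\eta\in(1+L)^dC_c^\infty$, and hence for all $\eta\in L_2(\Rl^d)$. Now let $\lambda=r^d$, so that $E_\lambda=\chi_{[0,1)}(L_r)$, and let $f(s)=(1+s)^d\chi_{[0,1)}(s)$. By Step 1,
\[
\lambda^{-1/2}\langle\kappa_\lambda,I_r\kappa\rangle=\ell_r\big(f(L_r)I_r\kappa\big)\to\|\kappa\|^2 .
\]
The norms of $\lambda^{-1/2}\kappa_\lambda$ and $I_r\kappa$ both tend to $\|\kappa\|$, so $\lambda^{-1/2}\kappa_\lambda\sim I_r\kappa$. By Step 2,
\[
\lambda^{-1/2}b\kappa_\lambda\sim I_r\,\sigma(b)(QL^{-1/2})\kappa .
\]
Both limits in the lemma follow, since $\langle\kappa,\sigma(b)(QL^{-1/2})\kappa\rangle=(2\pi)^{-d}\psi(\sigma(b))$ by Plancherel's theorem.
\end{proof}

\section{A counterexample with a measurable symbol}\label{counter section}
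\begin{thm}\label{counter}
Let $\theta=0$, and let $\varphi$ be a continuous normalised trace. There are $z\geq0$ satisfying \eqref{min} and $T\in\Pi(L_\infty(\Rl^d),L_\infty(\Sb^{d-1}))$ for which \eqref{ctt} is false.
\end{thm}
\begin{proof}
After a Fourier transform, $\M$ acts by multiplication and $g(\nabla)$ is a Fourier multiplier. Then $J$ is convolution with the Bessel kernel $\eta\in L_2(\Rl^d)$, which is even and strictly positive. Let $\Omega$ be the unit ball, and let $\zeta$ be the modulus of the unitary Fourier transform of $\chi_\Omega$. Put $y_N=N^{d/2}\chi_\Omega(N\,\cdot)$.

\emph{Step 1: one spike.} As $N\to\infty$,
\begin{equation}\label{spike}
\|y_N\|_{L_1}+\big\|y_NJ-|y_N\rangle\langle\eta|\big\|_{1,\infty}+\big\|\,|e^{i\Delta/(2N)}y_N|-\zeta\big\|_{L_2}\to0 .
\end{equation}
This is clear for the first term. Up to a unitary dilation, the operator in the second term sends $\xi$ to the restriction to $\Omega$ of $f(\cdot/N)-f(0)$, where $f=J\xi\in W^{d,2}(\Rl^d)\subset C^{1/2}(\Rl^d)$. For $\|\xi\|\leq1$, this function is $O(N^{-1/2})$ in $L_2(\Omega)$, and its derivatives of order $d$ are $O(N^{-d/2})$. So the operator tends to zero as a map into $W^{d,2}(\Omega)$. The embedding of this space in $L_2(\Omega)$ has singular values $O(1/n)$, which settles the second term. For the third, the formula for the Schr\"odinger kernel shows that $|e^{i\Delta/(2N)}y_N|$ is the modulus of the Fourier transform of $e^{i|t|^2/(2N)}\chi_\Omega(t)$.

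Fix $\delta>0$. For $n\geq1$, choose $N_n\geq1$ so that the left hand side of \eqref{spike} is at most $\delta_n=4^{-n}\delta$. Put $\zeta_n=y_{N_n}$.

\emph{Step 2: the symbol.} Choose orthonormal pairs $(v_n,v_n')$ in $\Rl^d$ such that all these vectors are centres of pairwise disjoint small caps on $\Sb^{d-1}$. We can write
\[
e^{-i|t|^2/(2N_n)}=m_n'(t)m_n(t),\qquad m_n'(t)=e^{-i(t,v_n)^2/(2N_n)},
\]
where $m_n$ is constant in the direction $v_n$ and $m_n'$ is constant in the direction $v_n'$. On the cap around $v_n$ put $g(\omega)=m_n(\rho_n\omega/(\omega,v_n))$. Define $g$ likewise on the cap around $v_n'$, using $m_n'$ and $v_n'$, and put $g=0$ off the caps. Let $b=\pi_2(g)$.

For fixed $t$ and large $\rho_n$, the symbol of $b$ at $t+\rho_nv_n$ equals $m_n(\rho_nt/(\rho_n+(t,v_n)))$. Hence, as $\rho_n\to\infty$,
\[
e^{-i\rho_n(v_n,\cdot)}\,b\,e^{i\rho_n(v_n,\cdot)}\to m_n(\nabla)
\]
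strongly, uniformly with respect to the choice of the other $\rho_j$. The same holds for $v_n'$ and $m_n'$. We may therefore fix the $\rho_n$ and find unimodular functions $x_{1,n},x_{2,n},x_{3,n}$ such that
\[
\|x_{1,n}\,b\,x_{2,n}\,b\,x_{3,n}\zeta_n-\zeta\|\leq2\delta_n .
\]
Here $x_{1,n}$ includes the factor which removes the phase of $e^{i\Delta/(2N_n)}\zeta_n$.

\emph{Step 3: gluing.} Choose a ball $\Omega_n\supset\Omega$ outside which each of $\zeta$, $\eta$, $bx_{3,n}\zeta_n$ and $bx_{2,n}bx_{3,n}\zeta_n$ has norm at most $\delta_n$. Let $\chi_n$ be its indicator. Choose translations $S_n$ such that the functions $S_n\chi_n$ have disjoint supports. Put
\[
x_i=\sum_nS_n(\chi_nx_{i,n}),\qquad T=x_1bx_2bx_3,\qquad z=\sum_n\frac1nS_n\zeta_n .
\]
Then $\|T\|\leq1$ and $\|z\|_{L_1}\leq\delta$. As $b$ commutes with translations, $\|TS_n\zeta_n-S_n(\chi_n\zeta)\|\leq C\delta_n$. The block diagonal operators
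\[
A=\sum_n\frac1n|S_n\zeta_n\rangle\langle S_n(\chi_n\eta)|,\qquad A'=\sum_n\frac1n|S_n(\chi_n\zeta)\rangle\langle S_n(\chi_n\eta)|
\]
belong to $\Lc_{1,\infty}$. By \eqref{spike} and the inequality $\|\sum_nA_n\|_{1,\infty}\leq\sum_n2^n\|A_n\|_{1,\infty}$, we have $zJ\in\Lc_{1,\infty}$ and $\|zJ-A\|_{1,\infty}\leq C\delta$. Hence $\|TzJ-A'\|_{1,\infty}\leq C\delta$.

The $n$th block of $A'$ has rank at most one and trace $n^{-1}(\langle\eta,\zeta\rangle+O(\delta_n))$. By Lemma \ref{dyadic}, $\varphi(A')=\langle\eta,\zeta\rangle>0$. Thus the left hand side of \eqref{ctt} is $\langle\eta,\zeta\rangle+O(\delta)$, while the right hand side is $O(\delta)$. They differ when $\delta$ is small.
\end{proof}

\end{document}
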